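\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Time-band limiting and \\ the tridiagonal relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_0,p_1,\ldots$ denote the orthonormal polynomials of a measure $\mu$ on the real line. The time-band limiting matrix has entries $\int_{(-\infty,\Omega]}p_mp_n\,d\mu$ for $0\le m,n\le N$. Call $\Omega$ prolate whenever, for each $N\geq 1$, this matrix commutes with a nonscalar tridiagonal matrix. In the 1980s, Gr\"unbaum, Perlstadt and Perline obtained this property for bispectral families of polynomials. We show that bispectrality is necessary. There is an absolute constant $M$ such that, if every $\Omega$ is prolate in an open interval containing $M$ points of the support of $\mu$, then the $p_n$ are the eigenvectors of a multiplicity-free operator that satisfies the tridiagonal relations with multiplication by $x$. No regularity of $\mu$ is assumed. If the support is finite, the two operators form a Leonard pair.
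\medskip

\noindent{\bf Keywords}. Time-band limiting, bispectrality, Leonard pair, tridiagonal relations.

\noindent{\bf 2020 Mathematics Subject Classification}. Primary: 33D45. Secondary: 15A27, 42C05, 47B36.
\end{abstract}

\section{Introduction}

Slepian and Pollak \cite{SP} analyzed time and band limiting for the Fourier transform by means of a commuting second-order differential operator. The same phenomenon occurs for orthogonal polynomials, where a full matrix of truncated inner products can commute with a tridiagonal matrix. Gr\"unbaum \cite{G83} found it for the Jacobi, Laguerre and Hermite polynomials. Perlstadt \cite{Pst} found it for the discrete families that have polynomial duals, and Perline \cite{Pln} explained the finite case using what is now called a Leonard pair \cite{T}. In physics, the full matrix is the truncated correlation matrix of a free-fermion chain \cite{CNV}.
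\medskip

\noindent These families are bispectral: besides the three-term recurrence, they satisfy an eigenvalue equation in the variable. Duistermaat and Gr\"unbaum \cite{DG} introduced the bispectral problem in order to understand the commutation property. Many commuting operators have since been constructed from bispectrality; see \cite{GVZ,CY,CGYZ,CG}. In \cite[Section~3]{GVZ}, Gr\"unbaum, Vinet and Zhedanov ask which orthonormal systems have a commuting tridiagonal matrix for every choice of the two cutoffs. The works just cited give sufficient conditions. The closest necessary condition that we know is Gr\"unbaum's classification of the Toeplitz matrices that commute with a tridiagonal matrix \cite{G81}. For general orthogonal polynomials, it has to our knowledge remained open whether bispectrality is necessary.
\medskip

\noindent Here we prove that it is, for half-line cutoffs and any measure whose support is infinite or sufficiently large. We assume only that a nonscalar commuting tridiagonal matrix exists. We assume nothing about its spectrum, its dependence on the cutoffs, or its action in the variable. The precise statement is Theorem \ref{thm:main}. Our proof gives no numerical value for the required size of the support, and we do not treat two-sided cutoffs.
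\medskip

\noindent The idea of forcing a dependency among short words comes from the proof by Nomura and Terwilliger \cite[Section~7]{NT} of Lee's conjecture on circular Hessenberg pairs, which extends an argument of Terwilliger \cite{T}. They use commutators with the spectral projections $E_0+\cdots+E_i$ to confine certain short words in two operators to a small space. This forces a linear dependency. Extremal walks convert the dependency into a recurrence, and every outcome other than the tridiagonal relations is then excluded. Our argument has a similar outline, but our words are confined by a zero count, and our second operator is not given and has to be constructed.

We borrow several other ideas. Our zero count is the one used for Angelesco systems \cite{Ang}. Casper and Yakimov \cite{CY} count dimensions of spaces of symmetric operators, in the opposite direction. Cubic relations of the kind that we meet are known for Heun operators \cite{BTVZ}. We handle them through their point sequences, as in Artin, Tate and Van den Bergh \cite{ATV}, and through the unit equation in function fields \cite{Mas}.
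\medskip

\noindent Section 2 fixes notation. In Section 3 we attach an operator to each prolate cut, and in Section 4 we study its symbol. Section 5 states the main theorem and reduces it to a statement about one cut. In Section 6 we bound the number of cuts whose symbol is not recurrent. In Section 7 we treat the recurrent cuts and finish the proof.

\section{Preliminaries}

Let $\mu$ denote a Borel probability measure on $\mathbb R$ with finite moments. Let $d+1$ denote the size of $\supp\mu$, where $d=\infty$ is allowed. We assume $d\ge 21$. Let $V$ denote the space of real polynomial functions on $\supp\mu$. We identify an element of $V$ with its unique representative of degree at most $d$. Let $\cP_n$ consist of the elements of degree at most $n$, with $\cP_{-1}=0$. For a signed measure $\nu$ write $\nu(f)=\int f\,d\nu$, and put $\langle f,g\rangle=\mu(fg)$.

Let $p_0=1,p_1,\ldots$ denote the orthonormal polynomials, and let $A:V\to V$ denote multiplication by $x$. Then
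\begin{align}\label{eq:rec}
Ap_n=a_{n-1}p_{n-1}+b_np_n+a_np_{n+1},
\end{align}
where $a_n>0$ for $0\le n<d$ and terms out of range are omitted. For a linear map $B$ put $B_{m,n}=\langle p_m,Bp_n\rangle$. The words \emph{diagonal} and \emph{tridiagonal} refer to this matrix, unless another basis is named. We write $[B,C]=BC-CB$ and $\{B,C\}=BC+CB$.

The map $B$ is \emph{$\nu$-symmetric} whenever $\nu(g\,Bf)=\nu(f\,Bg)$ for all $f,g$ in its domain. It has \emph{width $r$} whenever it raises degrees by at most $r$. If $B$ has width $1$, its \emph{symbol} is the sequence $t_n$ $(0\le n<d)$, where $t_n$ is the coefficient of $x^{n+1}$ in $Bx^n$. Thus $B_{n+1,n}=a_nt_n$.

\begin{definition}
A sequence $y_0,y_1,\ldots$ is \emph{recurrent} whenever there are scalars $\beta,\alpha$ such that $y_{n-1}-\beta y_n+y_{n+1}=\alpha$ for all three consecutive terms.
\end{definition}

\begin{lemma}\label{lem:rec} {\rm (See \cite[Section~8]{T}.)}
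For such a sequence there is a scalar $\varrho$ with
\begin{align*}
y_n^2-\beta y_ny_{n+1}+y_{n+1}^2-\alpha(y_n+y_{n+1})=\varrho,\qquad
y_{n-1}y_{n+1}=y_n^2-\alpha y_n-\varrho .
\end{align*}
\end{lemma}
\begin{proof}
Consecutive values of the first expression differ by $(y_{n+1}-y_{n-1})(y_{n-1}-\beta y_n+y_{n+1}-\alpha)=0$. For the second equation, eliminate $y_{n-1}$.
\end{proof}

\begin{definition} (See \cite[Definition~1.1]{T}.)
Two linear maps on a nonzero finite-dimensional space form a \emph{Leonard pair} whenever each is represented by an irreducible tridiagonal matrix in some eigenbasis of the other.
\end{definition}

\section{Prolate cuts}

For $\Omega\in\mathbb R$, let $\mu_-$ and $\mu_+$ denote the restrictions of $\mu$ to $(-\infty,\Omega]$ and $(\Omega,\infty)$. We call $(\mu_-,\mu_+)$ the \emph{cut at $\Omega$}. Different values of $\Omega$ may give the same cut. Define the matrix
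\begin{align*}
G_N=\bigl(\mu_-(p_mp_n)\bigr)_{0\le m,n\le N}.
\end{align*}

\begin{definition}
We call $\Omega$, and the cut at $\Omega$, \emph{prolate} whenever $G_N$ commutes with a nonscalar real tridiagonal matrix for each integer $N$ with $1\le N<d$.
\end{definition}

A map is \emph{cut-symmetric} whenever it is both $\mu_-$-symmetric and $\mu_+$-symmetric. For a map $\cP_N\to\cP_N$, this means that its matrix is symmetric and commutes with $G_N$.

\begin{example}
Let $-1<\Omega<1$, and let $\mu$ have one constant density on $[-1,\Omega]$ and another on $(\Omega,1]$. The operator $B=\frac{d}{dx}(x^2-1)(x-\Omega)\frac{d}{dx}$ is cut-symmetric, and $B-N(N+2)A$ preserves $\cP_N$. So $\Omega$ is prolate. Thus one prolate cut does not force a classical weight.
\end{example}

Let $k_\pm$ denote the size of $\supp\mu_\pm$, and put $k=\max(k_-,k_+)$. We have $k\ge (d+1)/2\ge 11$. Call the cut \emph{inner} whenever $k_-\ge4$ and $k_+\ge4$. The measures $\mu_-$ are nested, so at most eight cuts are not inner. Through Section 4 we consider an inner cut.

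\begin{lemma}\label{lem:zeros}
Let $0\ne f\in V$ be orthogonal to $\cP_{n-1}$ for both $\mu_-$ and $\mu_+$. Then $\deg f\ge n+\min(n,4)$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_j$ denote the points of $(\Omega,\infty)$ at which $f$ changes sign. If $j<n$, then $f\prod_i(x-z_i)$ has one sign on this half-line and has $\mu_+$-integral zero. In that case $\mu_+$ is carried by the zeros of $f$. So $f$ has at least $\min(n,k_+)$ zeros in $(\Omega,\infty)$. Likewise it has at least $\min(n,k_-)$ zeros in $(-\infty,\Omega]$. If $n\ge k$ this gives $d+1$ zeros, which is impossible. So $n<k$, and there are at least $n+\min(n,4)$ zeros.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $W$ denote $V$, or $\cP_N$ with $N\geq 1$. For $0\le r\le3$, the cut-symmetric maps $B:W\to V$ of width $r$ form a space of dimension at most $\binom{r+2}{2}$. If $r=1$, $B1=0$ and $Bx\in\cP_1$, then $B=0$.
\end{lemma}
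\begin{proof}
Suppose that $B$ vanishes on $\cP_{n-1}$. Then $Bx^n$ is orthogonal to $\cP_{n-1}$ for both measures. So $Bx^n$ is zero, or its degree lies between $n+\min(n,4)$ and $n+r$. The possible values of $Bx^n$ therefore form a space of dimension at most $\max(r+1-n,0)$. Now sum over $n$. The last assertion comes from the same degree bounds.
\end{proof}

Let $\cF_r$ denote the space of cut-symmetric maps $V\to V$ of width $r$.

\begin{lemma}\label{lem:H}
If the cut is prolate, then there is a unique $H\in\cF_1$ such that $H1=0$ and $Hx$ is monic of degree $2$.
\end{lemma}
\begin{proof}
Uniqueness holds by Lemma \ref{lem:dim}. Let $T$ denote a nonscalar tridiagonal matrix commuting with $G_N$, viewed as a map on $\cP_N$. The map $B=T-T^{\rm t}$ satisfies $\mu_\pm(g\,Bf)=-\mu_\pm(f\,Bg)$. If $B$ vanishes on $\cP_{n-1}$, then $Bx^n$ is orthogonal to $\cP_n$ for both measures, and so $Bx^n=0$ by Lemma \ref{lem:zeros}. Hence $B=0$ and $T$ is cut-symmetric.

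Assume $d=\infty$. Write $T1=c+c'x$ and consider $H_N=T-cI-c'A:\cP_N\to V$. It is nonzero, since $T$ is nonscalar and preserves $\cP_N$. By Lemma \ref{lem:dim} we can scale it so that $H_Nx$ is monic of degree $2$. By the same lemma, the scaled maps agree on their common domains. They define $H$.

Assume $d<\infty$. Take $N=d-1$, write $p=p_d$, and extend $T$ by $Tp=0$. The matrix $G=G_d$ is the projection onto the functions supported in $(-\infty,\Omega]$. The matrix $[T,G]$ is antisymmetric and vanishes outside its last row and column. So $[T,G]=up^{\rm t}-pu^{\rm t}$ for some $u\in V$. Since $G[T,G]G=0$, the vectors $Gu,Gp$ are dependent. Similarly $(I-G)u,(I-G)p$ are dependent. By \eqref{eq:rec}, $p$ has no zero on $\supp\mu$, so $Gp$ and $(I-G)p$ are nonzero. Hence $u$ lies in the span of $p,Gp$. It follows that $T-c\,pp^{\rm t}$ commutes with $G$ for some $c$. This element of $\cF_1$ is nonscalar with $(d,d-1)$-entry zero, so it is not in the span of $I,A$. Normalize it as before.
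\end{proof}

We call $H$ the \emph{operator of the cut}, and its symbol $t_n$ the \emph{symbol of the cut}. Note that $t_0=0$ and $t_1=1$.

\begin{lemma}\label{lem:Q}
The polynomial $Hx$ is negative on $[\max\supp\mu_-,\,\min\supp\mu_+]$. Distinct prolate inner cuts have distinct values of $H_{1,1}$.
\end{lemma}
\begin{proof}
We have $\mu_\pm(Hx)=\mu_\pm(x\,H1)=0$. So the monic quadratic $Hx$ takes a negative value on each of the two supports, and by convexity it is negative in between. Since $Hx=a_0(H_{1,1}p_1+a_1p_2)$, the entry $H_{1,1}$ determines $Hx$. If $\Omega<\Omega'$ give the same $Hx$, then $Hx$ is negative on $(\Omega,\Omega']$ and has integral zero there. So the two cuts coincide.
\end{proof}

\section{The symbol of a prolate cut}

In this section the inner cut is prolate, with operator $H$ and symbol $t_n$.

\begin{proposition}\label{prop:mono}
The sequence $t_n$ $(0\le n<k)$ is strictly increasing.
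\end{proposition}
\begin{proof}
Since $t_0<t_1$, it suffices to show that the differences $t_{n+1}-t_n$ have one sign. We use only that $\supp\mu_-\subseteq(-\infty,\Omega]$ and $\supp\mu_+\subseteq[\Omega,\infty)$. So after a reflection of the line we may assume $k=k_+$.

For $n<k$, let $c_n>0$ denote the largest number such that $\nu_n=\mu_+-c_n\mu_-$ is positive semidefinite on $\cP_n$. Pick $f_n\ne0$ in the radical of this form. Then $f_n$ is orthogonal to $\cP_{n-1}$ for the positive measure $\rho_n=(x-\Omega)\nu_n$, which has more than $n$ support points. So $f_n$ is unique up to a scalar, and has degree $n$ with simple real zeros. In particular $\nu_n$ is positive definite on $\cP_{n-1}$, so $c_n<c_{n-1}$. For a zero $z$ of $f_n$ put $h=f_n/(z-x)$. Then
\begin{align*}
0=\nu_n(f_nh)=(z-\Omega)\nu_n(h^2)-\rho_n(h^2),
\end{align*}
so $z>\Omega$. Scale $f_n$ to be positive on $(-\infty,\Omega]$.

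Write $f_{n-1}/f_n=\sum_z r_z/(z-x)$. Then $(f_{n-1}-r_zh)h\in f_n\cP_{n-1}$. Also $\nu_{n-1}(f_{n-1}h)=0$. Therefore
\begin{align*}
r_z\,\nu_n(h^2)=\nu_n(f_{n-1}h)=(c_{n-1}-c_n)\,\mu_-(f_{n-1}h)>0 .
\end{align*}
So each $r_z$ is positive, and $f_n/f_{n-1}$ is strictly decreasing on $(-\infty,\Omega]$. Consequently the mean
\begin{align*}
\sigma_{m,n}=\mu_-(xf_mf_n)/\mu_-(f_mf_n)
\end{align*}
is strictly decreasing in each index.

The map $H-t_nA$ preserves $\cP_n$ and is $\nu_n$-symmetric, so it preserves the radical. Thus $Hf_n=(t_nx+e_n)f_n$ for some $e_n\in\mathbb R$. By $\mu_-$-symmetry, $(t_n-t_m)\sigma_{m,n}=e_m-e_n$. Eliminating $e_{n-1},e_n,e_{n+1}$ gives
\begin{align*}
(t_n-t_{n-1})(\sigma_{n-1,n}-\sigma_{n-1,n+1})=(t_{n+1}-t_n)(\sigma_{n-1,n+1}-\sigma_{n,n+1}).
\end{align*}
On each side the second factor is positive.
\end{proof}

\begin{definition}
A sequence $t_0,t_1,\ldots$ in a field is \emph{separated} whenever its terms are distinct and any three of the vectors $(1,\,t_n+t_{n+1},\,t_nt_{n+1})$ are linearly independent.
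\end{definition}

\begin{lemma}\label{lem:sep}
A strictly increasing sequence in a real closed field is separated.
\end{lemma}
\begin{proof}
Suppose that a nonzero linear form vanishes on three of the vectors. It involves $t_nt_{n+1}$, since the sums $t_n+t_{n+1}$ are distinct. After translating the sequence, $t_nt_{n+1}=c$ for three values of $n$. If $c\le0$, then three intervals $[t_n,t_{n+1}]$ contain $0$. If $c>0$, then three intervals $(t_n,t_{n+1})$ each contain $\sqrt c$ or $-\sqrt c$. Neither is possible.
\end{proof}

We will consider \emph{relations} of the form
\begin{align}\label{eq:rel}
\begin{split}
0={}&c_0A^3+c_1\{A^2,H\}+c_2AHA+c_3\{A,H^2\}+c_4HAH+c_5H^3\\
&+\kappa_0I+\kappa_1A+\kappa_2H+\kappa_3A^2+\kappa_4\{A,H\}+\kappa_5H^2 .
\end{split}
\end{align}
We call the maps appearing here \emph{the twelve words}.

\begin{lemma}\label{lem:ten}
The twelve words span a space of dimension at most $10$.
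\end{lemma}
\begin{proof}
Each is unchanged when its products are reversed, so it lies in $\cF_3$. Apply Lemma \ref{lem:dim}.
\end{proof}

The \emph{leading form} of \eqref{eq:rel} is
\begin{align}\label{eq:R}
R(u,v,w)=c_0+c_1(u+w)+c_2v+c_3v(u+w)+c_4uw+c_5uvw .
\end{align}
If the right-hand side of \eqref{eq:rel} is applied to $x^n$, then the coefficient of $x^{n+3}$ is $R(t_n,t_{n+1},t_{n+2})$. For the second line alone, the coefficient of $x^{n+2}$ is $\kappa_3+\kappa_4(t_n+t_{n+1})+\kappa_5t_nt_{n+1}$. Since $t_0,\ldots,t_3$ is separated, it follows that the six words in the second line are linearly independent. Hence a relation is determined by its leading form.

\section{The tridiagonal relations}

We can now state our result.

\begin{theorem}\label{thm:main}
There is an absolute constant $M$ with the following property. Assume that an open interval contains at least $M$ points of $\supp\mu$, and that every $\Omega$ in this interval is prolate. Then there are mutually distinct real numbers $\theta^*_n$ such that the linear map $A^*:p_n\mapsto\theta^*_np_n$ satisfies {\rm (i)--(iii)} below.
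\begin{enumerate}
\item[\rm (i)] There are real scalars $\beta,\gamma,\gamma^*,\varrho,\omega,\eta$ with $\beta>0$ such that
\begin{align}\label{eq:AW}
A^2A^*-\beta AA^*A+A^*A^2-\gamma\{A,A^*\}-\varrho A^*=\gamma^*A^2+\omega A+\eta I .
\end{align}
\item[\rm (ii)] For some $\varrho^*\in\mathbb R$ the tridiagonal relations hold:
\begin{align*}
0&=[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma\{A,A^*\}-\varrho A^*],\\
0&=[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*\{A,A^*\}-\varrho^*A].
\end{align*}
\item[\rm (iii)] If $d<\infty$, then $A,A^*$ is a Leonard pair.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d<\infty$, Leonard's theorem \cite{L,T} now places the $p_n$ in the terminating branch of the Askey scheme. For $d=\infty$, equation \eqref{eq:AW} computes $A^*x^{n+2}$ from $A^*x^{n+1}$ and $A^*x^n$. It says that $A^*$ is a second-order operator of Askey--Wilson type, with differential operators as the case $\beta=2$, $\gamma=\varrho=0$. See \cite{GH,VZ} for the polynomial eigenfunctions of such operators.
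\end{remark}

The next result reduces Theorem \ref{thm:main} to a statement about one cut. Its hypothesis \eqref{eq:heun} says that $H$ has the form used in \cite{Pln,GVZ}.

\begin{proposition}\label{prop:reduce}
Let $H$ denote the operator of a prolate inner cut. Let $A^*$ denote a diagonal map with entries $\theta_n^*$, where $\theta^*_0\ne\theta^*_1$. Assume that \eqref{eq:AW} holds with $\beta>0$, and that
\begin{align}\label{eq:heun}
H=h_0I+h_1A+h_2A^*+h_3\{A,A^*\},\qquad h_3\ne0 .
\end{align}
Then $A^*$ satisfies all the conclusions of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
The first tridiagonal relation is immediate. The $(n+2,n)$-entry of \eqref{eq:AW} gives $\theta^*_n-\beta\theta^*_{n+1}+\theta^*_{n+2}=\gamma^*$. By Lemma \ref{lem:rec} there is $\varrho^*$ such that
\begin{align*}
P^*(y,z)=y^2-\beta yz+z^2-\gamma^*(y+z)-\varrho^*
\end{align*}
vanishes at each $(\theta^*_n,\theta^*_{n+1})$. The $(m,n)$-entry of the second commutator is $(\theta^*_m-\theta^*_n)P^*(\theta^*_m,\theta^*_n)A_{m,n}=0$. This proves (ii).

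Assume $d=\infty$. By \eqref{eq:heun} and Proposition \ref{prop:mono}, the sums $\theta^*_n+\theta^*_{n+1}$ are distinct. Suppose $\theta^*_m=\theta^*_n$ with $m<n$. The roots of $P^*(\theta^*_n,z)$ are $\theta^*_{n-1},\theta^*_{n+1}$, and $\theta^*_{m+1}$ is one of them. Comparing sums gives $n=m+1$. Then $m\ge1$, and the recurrence gives $\theta^*_{m-1}=\theta^*_{m+2}$. So the sums with indices $m-1$ and $m+1$ agree, which is impossible. Hence the $\theta^*_n$ are distinct.

Assume $d<\infty$. The normalized indicator functions of the support points form an orthonormal eigenbasis of $A$. Join two distinct support points $y,z$ whenever the corresponding entry of $A^*$ is nonzero. By \eqref{eq:AW}, each edge satisfies
\begin{align*}
(y+z)^2-(\beta+2)yz-\gamma(y+z)-\varrho=0 .
\end{align*}
So each vertex has at most two neighbors. An edge that crosses the cut also satisfies $h_2+h_3(y+z)=0$, because $H$ is cut-symmetric. The two equations determine $y+z$ and $yz$. So at most one edge crosses the cut.

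Suppose that a connected component lies on one side of the cut, and let $\chi$ denote its indicator function. The measures $\mu_\pm$ have different means, so we can choose $c_\pm$ such that $\nu=\chi\mu-c_-\mu_--c_+\mu_+$ annihilates $\cP_1$. By \eqref{eq:heun} the map $H$ is $\nu$-symmetric, so $\nu(Hx^n)=0$. Since $t_n\ne0$ for $1\le n<k$, we find that $\nu$ annihilates $\cP_k$. On one side of the cut $\nu$ is a multiple of $\mu$, so $\nu$ has at most $k$ sign changes. Hence $\nu=0$, and the component is a whole side. Then $A^*\in\cF_0$, so $A^*$ is scalar by Lemma \ref{lem:dim}. This contradicts $\theta_0^*\neq\theta_1^*$.

Thus every component contains a crossing edge, and the graph is connected. It is not a cycle, since a cycle crosses the cut an even number of times. So it is a path, and (iii) holds. The $\theta^*_n$ are distinct, since an irreducible tridiagonal matrix has one-dimensional eigenspaces.
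\end{proof}

We call a prolate inner cut \emph{recurrent} or \emph{nonrecurrent} according to its symbol.

\section{The nonrecurrent case}

In this section we show that the number of nonrecurrent cuts is bounded, uniformly in $\mu$. The plan is as follows. If there were no bound, we could move $H$ along an algebraic curve while keeping $A$ fixed. Positivity of the $a_n$ confines the poles of $H$ to a finite set. This makes the symbol constant. The behavior of $H$ at a pole then gives a contradiction.

We work over fields of characteristic zero. The map $A$ is multiplication by $x$ on the full polynomial ring.

\begin{definition}
A map $H$ of width $1$ is \emph{cubic} whenever its symbol is separated and the twelve words span a space of dimension at most $10$. For such $H$, let $\cR$ denote the space of forms \eqref{eq:R} such that $R(t_n,t_{n+1},t_{n+2})=0$ for all $n\ge0$.
\end{definition}

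Homogenizing in each variable, we regard $u,v,w$ as points of $\mathbb P^1$. Then $R(\cdot,v,\cdot)$ is a symmetric bilinear form on a plane. Two independent forms of this kind have no common nonzero radical vector.

\begin{lemma}\label{lem:R}
Let $H$ be cubic. Then the following hold, also after any field extension.
\begin{enumerate}
\item[\rm (i)] For each $v\in\mathbb P^1$, the map $R\mapsto R(\cdot,v,\cdot)$ is injective on $\cR$.
\item[\rm (ii)] $\dim\cR=2$, and each element of $\cR$ is the leading form of a relation.
\item[\rm (iii)] For each $n$ there is $R\in\cR$ such that $R(t_n,t_{n+1},w)$ has degree one in $w$.
\item[\rm (iv)] If the symbol is not recurrent, then $R\mapsto(c_3,c_4,c_5)$ is injective on $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An element of the kernel is a nonzero polynomial in $v$ times a symmetric form $B(u,w)$. For large $n$, the polynomial $B(t_n,w)$ vanishes at both $t_{n-2}$ and $t_{n+2}$, so it is zero. Hence $B=0$.

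(ii) For $v=t_1$, the image in (i) consists of forms that vanish at $(t_0,t_2)$. So $\dim\cR\le2$. The relations form a space of dimension at least $2$, which embeds in $\cR$.

(iii) By (i) and (ii), some $R(t_n,t_{n+1},w)$ is nonzero. It vanishes at $t_{n+2}$.

(iv) A nonzero element of the kernel is a dependency among the sequences $1$, $t_n$, $t_{n-1}+t_{n+1}$.
\end{proof}

Pick a basis of $\cR$. For each basis element, list its coefficients of $uw$, $u+w$, $1$; these are linear in $v$. Let $(\Phi_0,-\Phi_1,\Phi_2)$ denote the cross product of the two lists. By Lemma \ref{lem:R}(i), the $\Phi_i$ have no common zero on $\mathbb P^1$ when viewed as binary quadratic forms. Put
\begin{align*}
\Phi(v,z)=\Phi_2(v)z^2+\Phi_1(v)z+\Phi_0(v).
\end{align*}

\begin{lemma}\label{lem:Phi}
The polynomial $\Phi$ is symmetric. For $n\ge1$ we have $\Phi_2(t_n)\ne0$ and
\begin{align}\label{eq:Phi}
\Phi(t_n,z)=\Phi_2(t_n)(z-t_{n-1})(z-t_{n+1}).
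\end{align}
If $\Phi_2$ is constant, then the symbol is recurrent.
\end{lemma}
\begin{proof}
At $v=t_n$ the cross product is a nonzero multiple of $(t_{n-1}t_{n+1},\,t_{n-1}+t_{n+1},\,1)$. This gives \eqref{eq:Phi}. For $n\ge2$, the polynomial $\Phi(z,t_n)$ also vanishes at $t_{n\pm1}$. Hence $\Phi(z,v)=c(v)\Phi(v,z)$ for a rational function $c$. The $\Phi_i$ are coprime and one has degree $2$, so $c$ is constant and $c=\pm1$. Since $\Phi(t_1,t_1)\ne0$, we have $c=1$. If $\Phi_2$ is constant, then $\deg\Phi_1\le1$ by symmetry, and \eqref{eq:Phi} gives the recurrence.
\end{proof}

Let $\mathbb K$ denote a real closed field, and put $\mathbb F=\mathbb K(\sqrt{-1})$. Fix $a_n,b_n\in\mathbb K$ with $a_n>0$ for $n\geq 0$. Define the $p_n$ by \eqref{eq:rec}, and let $\langle\,,\,\rangle$ denote the bilinear form that makes them orthonormal. Let $\mathcal H$ denote the set of cubic maps $H$ on $\mathbb K[x]$ such that
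\begin{align}\label{eq:cond}
H\text{ is symmetric},\quad H1=0,\quad t_1=1,\quad\text{the symbol is not recurrent}.
\end{align}
Until Proposition \ref{prop:finite} we assume that $H_{1,1}$ takes infinitely many values on $\mathcal H$.

\begin{lemma}\label{lem:curve}
There is a function field $L$ in one variable over $\mathbb F$, and a cubic map $H$ on $L[x]$, such that \eqref{eq:cond} holds and $H_{1,1}\notin\mathbb F$.
\end{lemma}
\begin{proof}
To each element of $\mathcal H$ attach a point of $\mathbb F^{25}$, consisting of $H_{1,1}$ and the coefficients of two independent relations. The Zariski closure of these points has an irreducible component $Z$ that contains two of them, say $\zeta$ and $\zeta'$, with different first coordinates. The attached points are dense in $Z$. Any two points of an irreducible variety lie on an irreducible curve in it \cite[Section~6]{Mum}. Let $L$ denote the function field of such a curve through $\zeta,\zeta'$.

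The entry $H_{1,1}$ determines $H$ on $\cP_1$. When a relation is applied to $x^n$, the vector $Hx^{n+2}$ appears multiplied by the coefficient of $w$ in $R(t_n,t_{n+1},w)$. The other terms involve only the restriction of $H$ to $\cP_{n+1}$. So by Lemma \ref{lem:R}(iii), each entry of $H$ is given by a rational function on $Z$ that is regular at $\zeta$. Restrict these functions to the curve. The required equations hold on a dense subset of $Z$, hence over $L$. The remaining requirements say that certain determinants are nonzero. They hold at $\zeta$, hence over $L$.
\end{proof}

Fix this $H$. By Lemma \ref{lem:Phi}, $\Phi_2$ has a root $\rho$. After a finite extension of $L$, we may assume that $\Phi_2(v)$ and $\Phi(v,\rho)$ split over $L$.

\begin{lemma}\label{lem:poles}
There is a finite set $S$ of places of $L$ outside which no entry of $H$ has a pole.
\end{lemma}
\begin{proof}
Take the two relations whose leading forms are our basis of $\cR$. Let $S$ contain the poles of their coefficients, the poles of $H_{1,1}$, and the zeros of $t_2$. Also include the finitely many places at which the reductions of the $\Phi_i$ have a common zero on $\mathbb P^1$. Fix a place outside $S$, with valuation ring $\mathcal O$ and absolute value $|\cdot|$. A bar denotes reduction.

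Let $\cN_n$ denote the $\mathcal O$-span of the vectors $X1$, where $X$ is a product of at most $n$ factors $A,H$. Note that $p_n\in\cN_n$. We claim that each $\cN_n/\cN_{n-1}$ is generated by one vector $e_n$. Granting this up to $n+1$, we have
\begin{align}\label{eq:point}
Ae_n\equiv\xi_ne_{n+1},\qquad He_n\equiv\xi'_ne_{n+1}\pmod{\cN_n}.
\end{align}
Here $\xi_n,\xi'_n\in\mathcal O$, one of them is a unit, and $\xi'_n=t_n\xi_n$ by comparing leading coefficients. For $n\le2$ take $e_n=x^n$. Suppose the claim holds up to $n\ge2$. Applying a relation to $e_{n-2}$ gives $(cA+c'H)e_n\in\cN_n$. The scalars $c,c'$ are the coefficients of $R(u,v,\cdot)$ at $u=(\xi_{n-2},\xi'_{n-2})$, $v=(\xi_{n-1},\xi'_{n-1})$. By the choice of $S$, the two forms $\bar R(\cdot,\bar v,\cdot)$ are independent. So for one of the relations, $c$ or $c'$ is a unit. This proves the claim.

Put $m_s=\max\{|\langle f,1\rangle|:f\in\cN_s\}$, so that $m_0=1$. Since $A,H$ are symmetric,
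\begin{align}\label{eq:bound}
|\langle f,g\rangle|\le m_{i+j}\qquad(f\in\cN_i,\ g\in\cN_j).
\end{align}
Call $s$ a \emph{jump} whenever $m_s>m_{s-1}$. For a product $X$ of $s$ factors, $\langle X1,1\rangle$ is unchanged when $X$ is reversed. At a jump, divide these equalities by $\langle e_s,1\rangle$ and reduce. By \eqref{eq:point}, the tensor $\bigotimes_{n<s}(\bar\xi_n,\bar\xi'_n)$ is invariant under reversal. So $\bar t_n=\bar t_{s-1-n}$ in $\mathbb P^1(\mathbb F)$ for $0\le n<s$. For jumps $s<s'$ we get $\bar t_0=\bar t_{s-1}=\bar t_{s'-s}$. Since $\bar t_1,\bar t_2$ differ from $\bar t_0=0$, we have $s'-s\ge3$.

If there is no jump, then \eqref{eq:bound} shows that the entries of $H$ lie in $\mathcal O$. Otherwise let $s$ denote the first jump. Then $m_{s+2}=m_s>1$, and $|H_{i,j}|\le1$ whenever $i+j+1<s$. Expand $\langle X1,1\rangle=X_{0,0}$ as a sum over closed walks of length $s$. Only the walk that goes straight out and straight back, with a loop at the far end if $s$ is odd, can use an entry outside $\mathcal O$. For a vector $g$, let $\|g\|$ denote the largest absolute value of its coordinates in the basis $p_n$.
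\medskip

\noindent\emph{Case $s=2n+1$.} Here $m_s\le|H_{n,n}|$. Put $g=Hp_n\in\cN_{n+1}$. By \eqref{eq:bound}, both $|\langle g,g\rangle|$ and $|\langle g,Ag\rangle|$ are at most $m_s$, which is less than $\|g\|^2$. Scale $g$ to have norm one and reduce. We get a nonzero vector $yp_n+zp_{n+1}$ with
\begin{align*}
y^2+z^2=0,\qquad b_ny^2+2a_nyz+b_{n+1}z^2=0 .
\end{align*}
So $b_n-b_{n+1}=\pm2a_n\sqrt{-1}$, which is impossible.
\medskip

\noindent\emph{Case $s=2n+2$.} Here $m_s\le|H_{n,n+1}|^2$. Since $H_{n-1,n},H_{n,n}\in\mathcal O$, we have $H_{n,n+1}p_{n+1}\in\cN_{n+1}$. Put $g=Hp_{n+1}$, so that $\|g\|>1$. By \eqref{eq:bound}, the inner products of $g$ with $p_{n+1}$, $Ap_{n+1}$ and $g$ lie in $\mathcal O$. Scale $g$ to have norm one and reduce. We get a nonzero vector $yp_n+zp_{n+2}$ with
\begin{align*}
a_ny+a_{n+1}z=0,\qquad y^2+z^2=0 .
\end{align*}
So $a_n^2+a_{n+1}^2=0$, which is impossible.
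\end{proof}

\begin{lemma}\label{lem:const}
We have $t_n\in\mathbb F$ for all $n$.
\end{lemma}
\begin{proof}
Enlarge $S$ so that, outside $S$, the roots of $\Phi_2(v)\Phi(v,\rho)$ are integral, their nonzero differences are units, and the two factors have unit leading coefficients. Outside $S$ the $t_n$ are integral by Lemma \ref{lem:poles}, and the reduction of $\Phi(t_n,z)$ is nonzero. By \eqref{eq:Phi}, $\Phi_2(t_n)$ is an $S$-unit for $n\ge1$, and hence so is $t_n-\rho$. By \eqref{eq:Phi} again, $\Phi(t_n,\rho)$ is an $S$-unit for $n\ge2$. Thus $t_n-\rho'$ is an $S$-unit for $n\geq 2$ and each root $\rho'$ of $\Phi_2(v)\Phi(v,\rho)$.

Suppose that $\rho$ is the only such root. By symmetry, the coefficient of $v^2$ in $\Phi(v,\rho)$ is $\Phi_2(\rho)=0$. With $y_n=t_n-\rho$, equation \eqref{eq:Phi} then gives $y_{n-1}y_n^{\,j}y_{n+1}=c$ for some $c\ne0$ and $j\in\{0,1,2\}$. If $j=0$ or $j=1$, then $y_n$ has period $4$ or $3$. If $j=2$, then $y_ny_{n+1}$ has period $2$. None of these is possible for a separated sequence.

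So there is a root $\rho'\ne\rho$. Put $z_n=(t_n-\rho)/(\rho'-\rho)$. For $n\geq 2$, both $z_n$ and $1-z_n$ are $S$-units. Only finitely many nonconstant $z\in L$ have this property \cite{Mas}. Indeed, the Riemann--Hurwitz formula bounds $\deg z$ by $2g-2+|S|$, where $g$ is the genus, and the divisors of $z$ and $1-z$ determine $z$. The $z_n$ are distinct, so $z_n\in\mathbb F$ for large $n$.

By \eqref{eq:Phi}, $z_{n-1}+z_{n+1}$ is a fixed rational function of $z_n$. This function sends infinitely many elements of $\mathbb F$ into $\mathbb F$, so it is defined over $\mathbb F$. By descending induction all $z_n$ lie in $\mathbb F$. Finally $t_n=(z_n-z_0)/(z_1-z_0)$.
\end{proof}

For a form \eqref{eq:R} and a triple $\delta=(\delta_0,\delta_1,\delta_2)$ with sum $\sigma$, define
\begin{align}\label{eq:B}
\begin{split}
B_{R,\delta}(y,z)={}&c_5\sigma yz+c_3\sigma(y+z)+(c_4-c_3)(\delta_2y+\delta_0z)\\
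&+c_1\sigma+(c_2-c_1)\delta_1 .
\end{split}
\end{align}
Let $s_n$ denote the coefficient of $x^n$ in $Hx^n$. Applying \eqref{eq:rel} to $x^n$ and taking the coefficient of $x^{n+2}$, we get
\begin{align}\label{eq:E2}
B_{R,(s_n,s_{n+1},s_{n+2})}(t_n,t_{n+1})+\kappa_3+\kappa_4(t_n+t_{n+1})+\kappa_5t_nt_{n+1}=0 .
\end{align}

\begin{lemma}\label{lem:bidiag}
There is a nonconstant sequence $\lambda_n\in\mathbb F$ such that the map $\bar H:x^n\mapsto t_nx^{n+1}+\lambda_nx^n$ on $\mathbb F[x]$ is cubic.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:const}, $\cR$ has a basis defined over $\mathbb F$. The coefficient of $s_{n+2}$ in \eqref{eq:E2} is the coefficient of $w$ in $R(t_n,t_{n+1},w)$. So by Lemma \ref{lem:R}(iii), the $s_n$ lie in the $\mathbb F$-span of $s_0,s_1$ and the coefficients of two relations. The off-diagonal entries of $H$ lie in $\mathbb F$, and so $s_n-H_{n,n}\in\mathbb F$. Thus the entries of $H$ span a finite-dimensional space over $\mathbb F$.

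At a pole of $H_{1,1}$ we can therefore pick a diagonal entry $\tau$ of largest absolute value, and $|\tau|>1$. In the basis $\tau^{-n}x^n$, the maps $A/\tau$ and $H/\tau$ have integral matrices. Their reductions represent $A$ and $\bar H$, where $\lambda_n$ is the reduction of $H_{n,n}/\tau$. Reduction cannot increase the rank of the twelve words. Finally $\lambda_0=0$, and some $\lambda_n$ equals $1$.
\end{proof}

From here on, \eqref{eq:rel} refers to $\bar H$. Equation \eqref{eq:E2} holds with $s_n=\lambda_n$. Taking instead the coefficients of $x^n$ and $x^{n+1}$, we get
\begin{align}
0={}&c_5\lambda_n^3+\kappa_5\lambda_n^2+\kappa_2\lambda_n+\kappa_0,\label{eq:E0}\\
\begin{split}
0={}&t_n\bigl(c_5(\lambda_n^2+\lambda_n\lambda_{n+1}+\lambda_{n+1}^2)+\kappa_5(\lambda_n+\lambda_{n+1})+\kappa_2\bigr)\\
&+c_3(\lambda_n^2+\lambda_{n+1}^2)+c_4\lambda_n\lambda_{n+1}+\kappa_4(\lambda_n+\lambda_{n+1})+\kappa_1 .
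\end{split}\label{eq:E1}
\end{align}

\begin{lemma}\label{lem:fv}
The sequence $\lambda_n$ takes finitely many values.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:E0} gives $c_5=\kappa_5=\kappa_2=0$ in every relation. By Lemma \ref{lem:R}(ii),(iv), we can then prescribe $(c_3,c_4)$. For $(c_3,c_4)=(1,2)$, equation \eqref{eq:E1} allows at most two values of $\lambda_n+\lambda_{n+1}$. For $(c_3,c_4)=(0,1)$, it determines $\lambda_n\lambda_{n+1}$ from this sum. So there are finitely many values after all.
\end{proof}

\begin{lemma}\label{lem:ec}
The sequence $\lambda_n$ is eventually constant.
\end{lemma}
\begin{proof}
Let $\mathcal W$ consist of the polynomials in the span of $1,y,z,yz$ that vanish at every $(t_n,t_{n+1})$. A nonzero element of $\mathcal W$ is not symmetric, because the symbol is separated. It involves $yz$, because the symbol is not recurrent.

Suppose that a nonzero $B$ in this span vanishes at infinitely many $(t_n,t_{n+1})$. We show $B\in\mathcal W$. The symbol is separated, so $B$ is irreducible, defines the graph of a M\"obius map $\psi$, and is not proportional to $B(z,y)$. Both $B(y,z)$ and $B(z,y)$ divide $\Phi$, so their product is a scalar multiple of $\Phi$. By \eqref{eq:Phi}, $\{t_{n-1},t_{n+1}\}=\{\psi^{-1}(t_n),\psi(t_n)\}$ for $n\ge1$. The equation $t_{n+1}=\psi(t_n)$ therefore passes from one index to all indices.

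Let $\delta$ denote the difference of two triples $(\lambda_n,\lambda_{n+1},\lambda_{n+2})$ that each occur infinitely often. By Lemma \ref{lem:fv}, it suffices to show $\delta_1=0$. By \eqref{eq:E2} and the previous paragraph, $B_{R,\delta}\in\mathcal W$ for all $R\in\cR$.

Pick $R\ne0$ with $c_5=0$. Then $B_{R,\delta}=0$ and $(c_3,c_4)\ne(0,0)$. By \eqref{eq:B}, we have $\delta_0=\delta_2$ if $c_3\ne c_4$, and $\sigma=0$ if $c_3=c_4$. So for every $R\in\cR$, the polynomial $B_{R,\delta}$ is symmetric or does not involve $yz$. Hence it is zero.

If $\sigma\ne0$, then $c_5=0$ on $\cR$. We can then prescribe $c_3=c_4=1$, and \eqref{eq:B} gives $\sigma=0$. So $\sigma=0$ in any case. If $\delta_1\ne0$, then \eqref{eq:B} gives $c_1=c_2$ and $c_3=c_4$ on $\cR$. Each $R\in\cR$ is then symmetric in its three variables, so $R(t_1,t_2,w)$ vanishes at both $t_0$ and $t_3$. This contradicts Lemma \ref{lem:R}(iii).
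\end{proof}

\begin{proposition}\label{prop:finite}
The entry $H_{1,1}$ takes finitely many values on $\mathcal H$.
\end{proposition}
\begin{proof}
Otherwise the preceding lemmas apply. Subtracting a scalar from $\bar H$ does not change the span of the twelve words. So we may assume $\lambda_n=0$ for large $n$. For large $n$, equations \eqref{eq:E2}, \eqref{eq:E1}, \eqref{eq:E0} show that every relation has $\kappa_0=\cdots=\kappa_5=0$. The sequence is nonconstant, so there is a last index $n$ with $\lambda_n\ne0$. At this index \eqref{eq:E0} gives $c_5=0$, and then \eqref{eq:E1} gives $c_3=0$. This holds on all of $\cR$, contrary to Lemma \ref{lem:R}(ii),(iv).
\end{proof}

\begin{proposition}\label{prop:M0}
There is an absolute constant $M_0$ such that no measure $\mu$ has more than $M_0$ nonrecurrent cuts.
\end{proposition}
\begin{proof}
Suppose that for each $j$ there is a measure with at least $j$ nonrecurrent cuts. Then $d$ and $k$ tend to infinity with $j$. Number these cuts for each measure. Let $\mathbb K$ denote a nonprincipal ultrapower of $\mathbb R$ indexed by $j$; it is real closed. Taking classes of entries, we get $a_n,b_n\in\mathbb K$ for all $n\geq 0$, and a map $H$ on $\mathbb K[x]$ from the $i$th cuts for each $i\ge1$. By \L o\'s's theorem, Proposition \ref{prop:mono} and Lemmas \ref{lem:sep}, \ref{lem:ten}, each such $H$ is cubic. It is symmetric, with $H1=0$ and $t_1=1$. By Lemma \ref{lem:Q}, the entries $H_{1,1}$ of these maps are distinct.

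Suppose that one of them has a recurrent symbol. By Lemma \ref{lem:R}(ii) there is $n_0$ such that the equations $R(t_n,t_{n+1},t_{n+2})=0$ for $n\le n_0$ have a two-dimensional solution space. This space contains a form $u+w-\beta v-\alpha$. Both statements then hold for the corresponding real cuts, for almost all $j$. For such a cut, the leading forms of its relations fill the solution space, by Lemma \ref{lem:ten}. So the recurrence holds for all indices, contrary to the choice of the cuts.

Thus all our maps lie in $\mathcal H$, contrary to Proposition \ref{prop:finite}.
\end{proof}

\section{The recurrent case}

In this section we assume the hypothesis of Theorem \ref{thm:main}, with $M=2M_0+22$. We will obtain $A^*$ as the rate of change of $H$ when the cut moves.

At most $M_0+8$ cuts are nonrecurrent or not inner. The values of $\Omega$ that give one cut form an interval whose closure contains at most two support points. So there is an open interval $U$ with $\mu(U)>0$ on which every cut is prolate, inner and recurrent. For such a cut write
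\begin{align}\label{eq:trec}
t_{n-1}-\beta t_n+t_{n+1}=\alpha .
\end{align}
Since $\beta(t_2-t_1)=(t_1-t_0)+(t_3-t_2)$, we have $\beta>0$.

\begin{lemma}\label{lem:full}
For a recurrent cut, $\cF_1$ has basis $I,A,H$, and $\cF_2$ has basis $I,A,H,A^2,\{A,H\},H^2$. For $B\in\cF_3$ there is a polynomial $P$ of degree at most $3$ such that the coefficient of $x^{n+2}$ in $Bx^{n-1}$ is $P(t_n)$ for $1\le n\le d-2$.
\end{lemma}
\begin{proof}
The six listed maps are independent, so Lemma \ref{lem:dim} gives the first assertion. For the other six words, the coefficients in question are the terms of \eqref{eq:R} at $(t_{n-1},t_n,t_{n+1})$. By \eqref{eq:trec} and Lemma \ref{lem:rec}, they have the same span as the four independent sequences $1,t_n,t_n^2,t_n^3$. So the twelve words span a space of dimension $10$, which must be $\cF_3$.
\end{proof}

Call $\Omega\in U$ \emph{admissible} whenever $\mu_+(U)>0$. For such $\Omega$ put
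\begin{align*}
\theta=\min\supp\mu_+\in U,\qquad\varepsilon=\mu_+(\{\theta\}).
\end{align*}
We fix an admissible $\Omega$ and a sequence $\Omega_i\in U$ as follows.
\begin{enumerate}
\item[(a)] If some admissible $\Omega$ has $\varepsilon>0$, choose it, and put $\Omega_i=\theta$ for all $i$.
\item[(b)] Otherwise $d=\infty$. Choose $\Omega$ with $\beta\ne2$ if possible, and failing that, with $\alpha\ne0$ if possible. Let the $\Omega_i$ decrease strictly to $\theta$. Since $\varepsilon=0$, we may take them admissible.
\end{enumerate}
Put $\varepsilon_i=\mu((\Omega,\Omega_i])$. Then $\varepsilon_i>0$ and $\varepsilon_i\to\varepsilon$. For each polynomial $f$,
\begin{align}\label{eq:delta}
\varepsilon_i^{-1}\int_{(\Omega,\Omega_i]}f\,d\mu\;\longrightarrow\;f(\theta).
\end{align}
Let $H$, $H_i$, $H'$ denote the operators of the cuts at $\Omega$, $\Omega_i$, $\theta$. A prime will mark objects attached to the cut at $\theta$. In case (b) this is the same as the cut at $\Omega$.

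\begin{lemma}
The limit $A^*=\lim\,(H_i-H)/\varepsilon_i$ exists entrywise. It is symmetric and tridiagonal, $A^*1=0$, and $H_i\to H'=H+\varepsilon A^*$.
\end{lemma}
\begin{proof}
Only the existence in case (b) needs proof. By Lemma \ref{lem:dim}, the restriction of $H$ to $\cP_N$ is the unique solution of a finite linear system whose coefficients are affine in the moments of $\mu_-$. By Cramer's rule, for nearby prolate cuts this restriction is given by fixed rational functions of finitely many moments, regular at our cut. Now use \eqref{eq:delta} and the chain rule.
\end{proof}

Put $Y=A-\theta I$. The next lemma describes the commutator of $A^*$ with the spectral projection of the cut. It plays the role of \cite[Lemma~7.1]{NT}.

\begin{lemma}\label{lem:cut}
For $f,g\in V$,
\begin{align}\label{eq:cut}
\mu_-(g\,A^*f-f\,A^*g)=(f\,H'g-g\,H'f)(\theta).
\end{align}
Moreover $A^*x\ne0$ and $YA^*Y\in\cF_3\cap\cF'_3$.
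\end{lemma}
\begin{proof}
By the cut-symmetry of $H$ and $H_i$,
\begin{align*}
\mu_-\bigl(g\,(H_i-H)f-f\,(H_i-H)g\bigr)=\int_{(\Omega,\Omega_i]}(f\,H_ig-g\,H_if)\,d\mu .
\end{align*}
Divide by $\varepsilon_i$ and pass to the limit to get \eqref{eq:cut}. If $A^*x=0$, then $H'x=Hx$, and \eqref{eq:cut} with $f=x$, $g=1$ gives $(Hx)(\theta)=0$. This contradicts Lemma \ref{lem:Q}. The right-hand side of \eqref{eq:cut} vanishes for $f,g\in YV$, so $YA^*Y\in\cF_3$. The two cuts differ at most by a mass at $\theta$, where every element of $YV$ vanishes. So $YA^*Y\in\cF_3'$ as well.
\end{proof}

\begin{lemma}\label{lem:diag}
The map $A^*$ is diagonal.
\end{lemma}
\begin{proof}
Let $\dot t_n$ denote its symbol, so that $\dot t_0=\dot t_1=0$. The coefficient of $x^{n+2}$ in $YA^*Yx^{n-1}$ is $\dot t_n$. By Lemmas \ref{lem:full}, \ref{lem:cut}, we have $\dot t_n=P(t_n)$ for $1\le n\le d-2$, where $\deg P\le3$.

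Consider case (a). We have $t'_n=t_n+\varepsilon\dot t_n$, and the argument just given applies to both cuts. So for $1\le n\le d-2$, each of $t_n,t'_n$ is a polynomial of degree at most $3$ in the other. The composite of these polynomials fixes the ten distinct numbers $t_1,\ldots,t_{10}$. So it is the identity, and both have degree one. Both sequences are recurrent, so the affine relation between them extends to all $n$. It fixes $0$ and $1$. Hence $t'_n=t_n$ and $\dot t_n=0$.

Consider case (b). The scalars $\beta,\alpha$ are rational functions of $t_2,t_3$, so they have rates of change $\dot\beta,\dot\alpha$ along the $\Omega_i$. From \eqref{eq:trec},
\begin{align}\label{eq:lin}
\dot t_{n-1}-\beta\dot t_n+\dot t_{n+1}=\dot\beta\,t_n+\dot\alpha\qquad(n\ge1).
\end{align}
By Lemma \ref{lem:rec} there is a polynomial $Q$ such that $P(t_{n-1})-\beta P(t_n)+P(t_{n+1})=Q(t_n)$ for $n\ge1$. By \eqref{eq:lin} for $n\ge2$, we have $Q(t)=\dot\beta t+\dot\alpha$. Then \eqref{eq:lin} for $n=1$ gives $\dot t_0=P(t_0)$. So $P(0)=P(1)=0$.

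Suppose $P\ne0$, so that its degree is $2$ or $3$. Up to the leading coefficient of $P$, the leading term of $Q$ is given by the following table.
\begin{align*}
\begin{array}{c|cc}
&\deg P=2&\deg P=3\\ \hline
\beta\ne2&(\beta-2)(\beta+1)\,t^2&\beta(\beta^2-4)\,t^3\\
\beta=2,\ \alpha\ne0&6\alpha\,t&15\alpha\,t^2
\end{array}
\end{align*}
The first row is impossible, since $\beta>0$ and $\deg Q\le1$. So $\beta=2$. By the choice of $\Omega$, all admissible cuts have $\beta=2$, and so $\dot\beta=0$. This excludes the second row. By the choice of $\Omega$ again, all admissible cuts have $\alpha=0$. They all have symbol $t_n=n$, so $\dot t_n=0$. This contradicts $P\neq 0$.
\end{proof}

Let $\theta^*_n$ denote the diagonal entries of $A^*$. We have $\theta^*_0=0$, and $\theta^*_1\ne0$ by Lemma \ref{lem:cut}.

\begin{lemma}\label{lem:last}
The map $A^*$ satisfies \eqref{eq:heun} and \eqref{eq:AW}, with $\beta$ as in \eqref{eq:trec}.
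\end{lemma}
\begin{proof}
By Lemmas \ref{lem:cut}, \ref{lem:diag}, we have $YA^*Y\in\cF_2$. So
\begin{align}\label{eq:C}
YA^*Y=r_1H^2+r_2\{A,H\}+r_3H+\pi(A)
\end{align}
for some scalars $r_j$ and a polynomial $\pi$ of degree at most $2$. Call this map $C$, and let $C_i$ denote the right-hand side with $H$ replaced by $H_i$. Then $C_i$ is cut-symmetric at $\Omega_i$. The map $C$ is cut-symmetric at $\Omega$, and its image vanishes at $\theta$. So by \eqref{eq:delta},
\begin{align*}
\varepsilon_i^{-1}\int_{(-\infty,\Omega_i]}(g\,Cf-f\,Cg)\,d\mu\;\longrightarrow\;0\qquad(f,g\in V).
\end{align*}
It follows that the map
\begin{align*}
D=\lim\frac{C_i-C}{\varepsilon_i}=r_1\bigl(\{H,A^*\}+\varepsilon A^{*2}\bigr)+r_2\{A,A^*\}+r_3A^*
\end{align*}
is cut-symmetric at $\theta$. By Lemma \ref{lem:full}, $D$ lies in the span of $I,A,H'$. Hence its symbol $(r_1t_n+r_2)(\theta^*_n+\theta^*_{n+1})$ is an affine function of $t_n$.

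Let $\pi_2$ denote the coefficient of $x^2$ in $\pi$. The $(n+2,n)$-entry of \eqref{eq:C} gives
\begin{align}\label{eq:theta}
\theta^*_{n+1}=r_1t_nt_{n+1}+r_2(t_n+t_{n+1})+\pi_2\qquad(0\le n\le d-2).
\end{align}
By \eqref{eq:trec} and \eqref{eq:theta}, for $1\le n\le d-2$ the symbol of $D$ is a polynomial in $t_n$ of degree at most $3$, with cubic coefficient $r_1^2\beta$. Therefore $r_1=0$.

Suppose $r_2=0$. Then $D=r_3A^*\in\cF'_0$ is scalar, so $r_3=0$. By \eqref{eq:C}, the map $Y(A^*-\pi_2I)Y$ lies in the span of $I,A$. By \eqref{eq:theta}, $\theta^*_n=\pi_2$ for $1\le n<d$. So this map annihilates $p_2$, and hence it is zero. But its $(1,1)$-entry is $a_0^2(\theta^*_0-\theta^*_1)\ne0$. Thus $r_2\ne0$.

The symbol of $D$ is now $r_2^2(\beta+2)t_n$ plus a constant. So $D-r_2^2(\beta+2)H'$ lies in the span of $I,A$. Since $H=H'-\varepsilon A^*$, we obtain \eqref{eq:heun} with $h_3^{-1}=r_2(\beta+2)$. Substitute this into \eqref{eq:C} and multiply by $\beta+2$. We find that
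\begin{align*}
\{A,\{A,A^*\}\}-(\beta+2)AA^*A=A^2A^*-\beta AA^*A+A^*A^2
\end{align*}
lies in the span of $\{A,A^*\},A^*,A^2,A,I$. This is \eqref{eq:AW}.
\end{proof}

Lemma \ref{lem:last} supplies the hypotheses of Proposition \ref{prop:reduce}. This completes the proof of Theorem \ref{thm:main}.

\end{document}
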